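\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{egs}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\E}{{\mathcal{E}}}
\renewcommand{\H}{{\mathcal{H}}}
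\newcommand{\J}{{\mathcal{J}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\Z}{{\mathcal{Z}}}
\newcommand{\fL}{{\mathfrak{L}}}
\newcommand{\fR}{{\mathfrak{R}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Ideal Structure in Weighted Semigroupoid Algebras]
{Ideal Structure in Weighted Semigroupoid Algebras from Cancellative
Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it key words and phrases.} Cancellative category,
nonselfadjoint operator algebra, invariant subspace, distance formula,
commutant lifting, renewal sequence, Carath\'eodory Theorem.}

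\begin{abstract}
Jury and Kribs identified the $\wot$-closed right ideals of a free
semigroupoid algebra with the invariant subspaces of its commutant, and
proved a completely isometric distance formula to these ideals. We
replace the paths of a directed graph by a cancellative category with a
weight, and determine exactly when the distance formula survives: the
weight must satisfy Kingman's inequalities from renewal theory. The
lattice isomorphism and commutant lifting then hold as well. For the
constant weight, the condition says that any two factorizations of an
arrow have a common refinement. The proofs need neither a length
function nor a Wold Decomposition.
\end{abstract}
\maketitle

In \cite{JK}, Jury and Kribs described the ideals of the free
semigroupoid algebra $\fL_G$ \cite{KP} of a countable directed graph
with no sinks. They showed that a $\wot$-closed right ideal $\J$ is
determined by its range $\M$, that every invariant subspace of the
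commutant occurs as such a range, and that
\begin{equation}\label{dist}\tag{$*$}
\dist\big(A,M_n(\J)\big)=\|(P_\M^\perp\otimes I_n)A\|
\end{equation}
for all $n\times n$ matrices $A$ over the algebra. This extended work
of Davidson and Pitts \cite{DP1,DP2}, Arias and Popescu \cite{AP}, and
Muhly and Solel \cite{MS1}. Distance formulas have since been obtained
for Hardy algebras of $W^*$-correspondences (see \cite{Mey,BMS}), and
commutant lifting theorems for weighted Fock spaces \cite{Pop2,Good}.
There are parallel theories for complete Pick spaces \cite{AM,DRS}, and
for ordered groups and finite subdiagonal algebras \cite{HL,Arv,BL}.
These results depend on a grading by length, on point evaluations, or
on a trace.

In this paper, we consider weighted regular representations of
cancellative categories, where none of these tools need be available.
We prove that \eqref{dist} holds if and only if the weight is a
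\emph{renewal weight}, and that the lattice isomorphism holds for every
such weight. As far as we know, sufficiency is new even for the
constant weight on the free product $\bbQ_+*\bbQ_+$. It is deduced from
theorems on pairs of commuting operator algebras, which also apply to
Hardy algebras of $W^*$-correspondences. The main new step is a
factorization theorem proved by analytic continuation.

The first section states the main theorem and gives examples. In the
second we introduce Hardy pairs and compute their commutants. The
lattice isomorphism and the distance formula for these pairs occupy the
next two sections. In the fifth section we show that every renewal
weight arises from a quotient of a Hardy pair. The final section proves
the converse, using only the Carath\'eodory problem for rows.

\section{Weighted Semigroupoid Algebras}\label{S:weighted}

Let $\C$ be a small category, identified with its set of arrows. We
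call the identity arrows \emph{vertices} and suppose there are
countably many of them; $\C$ itself may be uncountable. Throughout,
$\C$ is \emph{cancellative}: each of $pq=pq'$ and $qp=q'p$ implies
$q=q'$. Let $\U$ be the set of invertible arrows. By cancellation,
$pq\in\U$ forces $p,q\in\U$. Write $s\leq p$ if $p=st$ for some $t$,
and denote this unique $t$ by $s^{-1}p$.

A \emph{weight} is a function $k:\C\to(0,\infty)$ which equals $1$ on
vertices and satisfies $k(upu')=k(p)$ for $u,u'\in\U$. Let $\H_k$ be the
Hilbert space with orthogonal basis $\{\xi_p:p\in\C\}$ and
$\|\xi_p\|^2=1/k(p)$. Put
\[
L_p\xi_q=\xi_{pq},\qquad R_p\xi_q=\xi_{qp},
\]
where undefined products give $0$.

\begin{assumption}
We only consider weights for which all $L_p$ and $R_p$ are bounded.
\end{assumption}

Let $\fL_k$ and $\fR_k$ be the $\wot$-closed algebras generated by the
$L_p$ and by the $R_p$. They commute with each other. The Fourier
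coefficients of $A\in\fL_k$ are defined by
$A\xi_v=\sum_{p=pv}a_p\xi_p$ for vertices $v$, and then
$A\xi_t=\sum_p a_p\xi_{pt}$ for all $t$. A set $\Lambda\subseteq\C$ is
a \emph{left lower set} if $s\leq p\in\Lambda$ implies $s\in\Lambda$.
We write $P_\Lambda$ for the projection onto
$\ol{\spn}\{\xi_p:p\in\Lambda\}$.

A \emph{cut} of $p$ is a pair $(s,t)$ with $p=st$, where $(s,t)$ is
identified with $(su,u^{-1}t)$ for $u\in\U$. The set $I_p$ of cuts is
partially ordered by applying $\leq$ to first entries. Its least and
greatest elements are the \emph{trivial} cuts. A chain $F$ of $n$ cuts
comes from a factorization $p=p_0p_1\cdots p_n$, unique up to
invertible arrows, and we put
\[
k_p(F)=k(p_0)k(p_1)\cdots k(p_n).
\]
Thus $k_p(\emptyset)=k(p)$. If a finite set $F\subseteq I_p$ is not a
chain, we put $k_p(F)=0$. Adding a trivial cut to $F$ does not change
$k_p(F)$.

\begin{defn}
We call $k$ a \emph{renewal weight} if
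\[
\beta_p(S):=\sum_{F\subseteq S}(-1)^{|F|}k_p(F)\geq0
\]
for every $p\in\C$ and every finite set $S\subseteq I_p$.
\end{defn}

For $\C=\bbR_+$, inequalities of this form were introduced by Kingman
\cite{King} in his characterization of $p$-functions. The condition is
unchanged if all arrows are reversed. The case $|S|=1$ reads
$k(st)\geq k(s)k(t)$, so the boundedness assumption is automatic for
renewal weights.

\begin{defn}
A pair $(\fL,\fR)$ of commuting unital algebras on $\H$ has the
\emph{lifting property} if the following holds for all $n\geq1$.
Whenever $\M\in\Lat(\fR^{(n)})$ and $\Gamma\in\B(\H^{(n)})$ satisfy
\[
\Gamma R^{(n)}=P_\M^\perp R^{(n)}\Gamma\qquad(R\in\fR),
\]
there is $B\in M_n(\fL)$ with $P_\M^\perp B=\Gamma$ and
$\|B\|=\|\Gamma\|$.
\end{defn}

For a right ideal $\J$ of $\fL$ and a subspace $\M\in\Lat(\fR)$, put
\[
\mu(\J)=\ol{\spn}\,\J\H,\qquad
\iota(\M)=\{A\in\fL:\ran A\subseteq\M\}.
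\]
Then $\mu(\J)\in\Lat(\fR)$, and $\iota(\M)$ is a right ideal which is
$\wot$-closed in $\fL$. Our main result is the following.

\begin{thm}\label{main}
The following assertions are equivalent for a weight $k$ on a
cancellative category $\C$:
\begin{itemize}
\item[$(i)$] $k$ is a renewal weight.
\item[$(ii)$] $(\fL_k,\fR_k)$ has the lifting property.
\item[$(iii)$] Formula \eqref{dist} holds, with $\M=\mu(\J)$, for all
$\wot$-closed right ideals $\J$ of $\fL_k$, all $n$, and all
$A\in M_n(\fL_k)$.
\item[$(iv)$] If $\Lambda$ is a left lower set, $n\geq1$, and
$A\in M_n(\fL_k)$ satisfies $\|(P_\Lambda\otimes I_n)A\|\leq1$, then
some contraction in $M_n(\fL_k)$ has the same Fourier coefficients as
$A$ on $\Lambda$.
\end{itemize}
When these hold, $\fL_k$ and $\fR_k$ are commutants of each other, and
$\mu$ is a complete lattice isomorphism from the weak-$*$ closed right
ideals of $\fL_k$ onto $\Lat(\fR_k)$, with inverse $\iota$. In
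particular these ideals are $\wot$-closed. The two-sided ones
correspond to $\Lat(\fL_k)\cap\Lat(\fR_k)$.
\end{thm}

The category is \emph{equidivisible} if every $I_p$ is a chain; that
is, if $ss'=tt'$ implies $s\leq t$ or $t\leq s$.

\begin{cor}\label{unweighted}
For the constant weight $k=1$, the assertions of Theorem~\ref{main}
hold if and only if $\C$ is equidivisible. Otherwise \eqref{dist}
already fails for $n=1$.
\end{cor}

\begin{egs}
$(i)$ The path category of any countable directed graph is
equidivisible. This recovers the lattice isomorphism and distance
formula of \cite{JK}, with sinks allowed.

$(ii)$ Positive cones of left ordered groups, countable totally ordered
sets, and free products of copies of $\bbQ_+$ or $\bbR_+$ are
equidivisible. For $\bbQ_+*\bbQ_+$, the invariant subspace
$\M=\{\xi_1\}^\perp$ is spanned by the $R_p\M$ with $p\neq1$, so its
wandering subspace is zero. The algebra also contains two isometries
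with orthogonal ranges, so it lies in no finite von Neumann algebra on
$\H_k$.

$(iii)$ Suppose $\U$ consists of the vertices. Let $b\geq0$ be a
function on $\C\setminus\U$ such that
\[
k(p)=\sum_{n\geq1}\ \sum_{p=p_1\cdots p_n}b(p_1)\cdots b(p_n)
\]
is finite and positive for $p\notin\U$. By inclusion and exclusion, for
a set $S$ of nontrivial cuts, $\beta_p(S)$ is the same sum over the
factorizations which use no cut in $S$. So $k$ is a renewal weight. If
all $I_p$ are finite, every renewal weight has this form: let $b(p)$ be
$\beta_p$ of the set of all nontrivial cuts, and use \eqref{chains}
below. Examples are the weighted Fock spaces of \cite{Pop2}, the
Drury--Arveson space on $\C=\bbN^d$, and the complete Pick spaces of
Dirichlet series in \cite{McS}.

$(iv)$ Let $\C=\bbR_+$, and let $k(t)$ be the probability that a
standard Markov chain started at a given state is there at time $t$.
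Then $\beta_t(S)$ is the probability of being there at time $t$ and at
no time in $S$. So $k$ is a renewal weight. One example is
$k(t)=(1+e^{-t})/2$.
\end{egs}

\section{Hardy Pairs}\label{S:pairs}

Let $\H_0$ be a closed subspace of a Hilbert space $\H$, let $E$ be the
projection onto $\H_0$, and fix $\xi\in\H_0$. The algebras in the next
definition need not be closed or unital.

\begin{defn}\label{pair}
Two commuting subalgebras $\L,\R$ of $\B(\H)$ form a \emph{Hardy pair}
if they have $*$-subalgebras $\D_\L,\D_\R$ such that the following hold
for $\X=\L$ and for $\X=\R$.
\begin{itemize}
\item[$(1)$] $\ol{\X\xi}=\H$ and $\ol{\D_\X\xi}=\H_0$. Each $X\in\X$
has a \emph{diagonal} $D\in\D_\X$, meaning that $E(X-D)=0$.
\item[$(2)$] The von Neumann algebras generated by $\D_\L|_{\H_0}$ and
$\D_\R|_{\H_0}$ are commutants of each other.
\item[$(3)$] $\X^*\X\subseteq\X+\X^*$.
\item[$(4)$] There are projections $Q_n\in\D_\X$ increasing to $I$ with
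$\X=\bigcup_nQ_n\X Q_n$. For each $n$ and each $c\in\L\xi+\R\xi$ there
is a constant $C$ such that
\[
\|X^*c\|\leq C\|XE\|\qquad(X\in\X Q_n).
\]
\end{itemize}
We write $\fL$ and $\fR$ for the weak-$*$ closures of $\L$ and $\R$.
\end{defn}

The definition is symmetric in $\L$ and $\R$. Condition $(3)$ is an
algebraic form of the semi-Dirichlet property of Davidson and Katsoulis
\cite{DK}. By $(1)$, $E$ commutes with $\D_\X$, and if $D$ is the
diagonal of $X$, then $EX=DE$ and $X^*E=D^*E$. Together with $(3)$ this
gives
\begin{equation}\label{XE}
\X^*\X E\subseteq\X E,\qquad E\X^*\X E\subseteq\D_\X E.
\end{equation}
As $X^*\xi=(XE)^*\xi$, the estimate in $(4)$ also holds for $c=\xi$.

We let operators act coordinatewise on direct sums of copies of $\H$.
For a vector $w$ in such a sum, $(3)$ shows that
\begin{equation}\label{moment}
\begin{gathered}
\text{if }\ip{Xw,w}=\ip{X\xi,\xi}\text{ for all }X\in\X,\\
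\text{then }\|Xw\|=\|X\xi\|\text{ for all }X\in\X.
\end{gathered}
\end{equation}

\begin{egs}\label{pairegs}
$(i)$ If $(\L,\R)$ is a Hardy pair, so is
$(\L\otimes M_n\otimes I,\ \R\otimes I\otimes M_n)$ on
$\H\otimes\bbC^n\otimes\bbC^n$, with projection $E\otimes I\otimes I$
and vector $\sum_i\xi\otimes e_i\otimes e_i$. The conditions are
checked entrywise.

$(ii)$ Let $M$ be a von Neumann algebra on $\H_0$ with cyclic and
separating vector $\xi$, and let $\mathsf{F}$ be a $W^*$-correspondence
over $M$. On $\H=\bigoplus_{j\geq0}\mathsf{F}^{\otimes j}\otimes_M\H_0$,
let $\L$ be the algebra generated by $M$ and the creation operators.
Let $\R$ be generated by $M'$ and the creation operators of the dual
correspondence \cite{MS2}. This is a Hardy pair with $Q_n=I$, and $\fL$
is the Hardy algebra $H^\infty(\mathsf F)$. Condition $(4)$ holds
because $c$ has finite degree, and each homogeneous part of $X$ has
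norm at most $\|XE\|$.
\end{egs}

Until the end of Section~\ref{S:distance}, $(\L,\R)$ is a Hardy pair.

\begin{lem}\label{approx}
Suppose $V\in\B(\H)$ commutes with $\D_\R$, and $V=VQ_n$ for one of the
projections $Q_n\in\D_\L$. Then there are $A_m\in\L$ such that
$A_m\xi\to V\xi$ and $\sup_m\|A_m^*c\|<\infty$ for every $c\in\R\xi$.
\end{lem}

\Prf
By \eqref{XE}, $\B=\spn\L E\L^*$ is a $*$-algebra. We have
$\B E\subseteq\L E\subseteq\B$, so $\B$ is nondegenerate. Let
$Y\in\B'$. Then $Y$ commutes with $\D_\L E$, and hence with $E$. By
$(2)$, $YE=WE$ for some $W\in\D_\R''$. Since $W$ commutes with $\L$,
\[
YA\xi=AEY\xi=AW\xi=WA\xi\qquad(A\in\L),
\]
and so $Y=W$. Thus $V\in\B''$. The Kaplansky Density Theorem gives a
bounded sequence $B_m\in\B$ with $B_mQ_n\xi\to V\xi$. Write
$B_mEQ_n=A_mE$ with $A_m\in\L Q_n$, and apply $(4)$.
\bx

Ces\`aro sums are not available here. We use resolvents in their place.

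\begin{thm}\label{commutant}
$\R'=\fL$ and $\L'=\fR$.
\end{thm}

\Prf
By symmetry it is enough to show that each $X\in\R'$ lies in $\fL$, and
we may assume $X=XQ_n$ with $Q_n\in\D_\L$. Choose $A_m$ for $V=X$ as in
Lemma~\ref{approx}. After passing to a subsequence,
$A_m=B_1+\dots+B_m$ with $B_j\in\L$ and
$\gamma=\sum_j4^j\|B_j\xi\|^2<\infty$. We have $A_mR\xi\to XR\xi$ for
$R\in\R$. Hence, for $c\in\R\xi$, the bounded sequence $A_m^*c$
converges weakly to $X^*c$.

By $(3)$ there is $Z_m\in\L$ with
$\re Z_m=\sum_{j\leq m}4^jB_j^*B_j$. We may take its diagonal $D_m$ to
be selfadjoint, and then $D_mE=E(\re Z_m)E\geq0$. Fix $t>0$. Since
$\re(I+tZ_m)\geq I$, the operator $W_m=(I+tZ_m)^{-1}$ is a norm limit
of polynomials in $Z_m$, and so belongs to $\fL$. For $x=W_my$,
\[
\|x\|^2+t\sum_{j\leq m}4^j\|B_jx\|^2=\re\ip{y,x}.
\]
Also $EW_m=(I+tD_mE)^{-1}E$. It follows that, for $j\leq m$,
\[
\|W_m\|\leq1,\qquad\|B_jW_m\|\leq2^{-j}t^{-1/2},\qquad
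\ip{W_m\xi,\xi}\geq\|\xi\|^2-t\gamma .
\]
A weak-$*$ cluster point $U_t\in\fL$ of $(W_m)$ satisfies the same
estimates for all $j$. Thus $A_mU_t$ converges in norm. Its limit is
$XU_t$, because $\ip{A_mU_ty,c}\to\ip{XU_ty,c}$ for $y\in\H$ and
$c\in\R\xi$. So $XU_t\in\fL$. Finally,
$\|U_t\xi-\xi\|^2\leq2t\gamma$, and the $U_t$ are contractions
commuting with $\R$. Therefore $U_t\to I$ strongly as $t\to0$, and
$X\in\fL$.
\bx

\begin{rem}
The multipliers $U_t$ play the part of the outer functions in the
Hoffman--Wermer approximation lemma (see \cite{Gam}). Commutant
theorems for graphs and weighted graphs are in \cite{KP,KLP}, and for
Hardy algebras in \cite{MS2}.
\end{rem}

\section{The Lattice of Right Ideals}\label{S:ideals}

The proof of the lattice isomorphism in \cite{JK} combines a Beurling
Theorem with property $\mathbb{A}_1$. The next lemma replaces both.

\begin{lem}\label{graph}
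Let $S$ be a closed operator from $\H$ to a countable direct sum of
copies of $\H$. Suppose that the graph of $S$ is $\R$-invariant and
that $\xi\in\dom S$. Then there are contractions $G_t\in\fL$, $t>0$,
with range in $\dom S$ and $\|SG_t\|\leq t^{-1/2}$, such that
$G_t\to I$ strongly and $SG_t\xi\to S\xi$ as $t\to0$.
\end{lem}

\Prf
The domain of $S$ contains $\R\xi$, so it is dense. Put
\[
g=(I+tS^*S)^{-1}\xi,\qquad\Delta=E(I+tS^*S)^{-1}E,\qquad
z=(E-\Delta)^{1/2}\xi .
\]
The graph of $S$ reduces $\D_\R$, so $\Delta$ commutes with $\D_\R$.
If $R\in\R$ has diagonal $D$, then
\begin{align*}
\ip{Rg,g}+t\ip{RSg,Sg}&=\ip{Rg,\xi}=\ip{D\Delta\xi,\xi},\\
\ip{Rz,z}&=\ip{D(E-\Delta)\xi,\xi}.
\end{align*}
These add up to $\ip{R\xi,\xi}$. Applying \eqref{moment} to
$w=(g,\sqrt t\,Sg,z)$ gives
\[
\|Rg\|^2+t\|SRg\|^2\leq\|R\xi\|^2\qquad(R\in\R).
\]
So $G_tR\xi=Rg$ defines a contraction $G_t\in\R'=\fL$ with $G_t\xi=g$.
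As $S$ is closed, $\ran G_t\subseteq\dom S$ and
$\|SG_t\|\leq t^{-1/2}$. By the spectral theorem, $g\to\xi$ and
$Sg\to S\xi$ as $t\to0$. The first limit implies that $G_t\to I$
strongly.
\bx

\begin{thm}\label{lattice}
The map $\mu$ is a complete lattice isomorphism from the weak-$*$
closed right ideals of $\fL$ onto $\Lat(\fR)$, with inverse $\iota$. It
carries the two-sided ideals onto $\Lat(\fL)\cap\Lat(\fR)$.
\end{thm}

\Prf
Let $\M\in\Lat(\fR)$. Clearly $\mu\iota(\M)\subseteq\M$. The vectors
$x=P_\M A\xi$ with $A\in\L$ are dense in $\M$; fix one of them. Since
$\M$ reduces $\D_\R$, Lemma~\ref{approx} applies to $V=P_\M A$. For
$c\in\R\xi$ it gives a constant $C$ with
\[
|\ip{Rx,c}|=\lim_m|\ip{R\xi,A_m^*c}|\leq C\|R\xi\|\qquad(R\in\R).
\]
Thus $R\xi\mapsto Rx$ is well defined and closable. Its closure $S$ has
range in $\M$, and its graph is $\R$-invariant and contains $(\xi,x)$.
With $G_t$ as in Lemma~\ref{graph}, the operator $SG_t$ lies in
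$\R'=\fL$, and hence in $\iota(\M)$. Therefore
$x=\lim SG_t\xi\in\mu\iota(\M)$, and $\mu\iota(\M)=\M$.

Next let $\J$ be a weak-$*$ closed right ideal. Clearly
$\J\subseteq\iota\mu(\J)$. Let $X\in\iota\mu(\J)$. Since $\L\xi$ is
dense, $\mu(\J)=\ol{\J\xi}$. So we can write $X\xi=\sum_jB_j\xi$ with
$B_j\in\J$ and $\sum_j4^j\|B_j\xi\|^2<\infty$. Define
$Sy=(2^jB_jy)_{j\geq1}$ on
\[
\Big\{y\in\H:\sum_j4^j\|B_jy\|^2<\infty\text{ and }
\sum_jB_jy=Xy\Big\}.
\]
This operator satisfies the hypotheses of Lemma~\ref{graph}. Hence
$XG_t=\sum_jB_jG_t$, with $\|B_jG_t\|\leq2^{-j}t^{-1/2}$. It follows
that $XG_t\in\J$, and letting $t\to0$ gives $X\in\J$.

Thus $\mu$ and $\iota$ are mutually inverse and order preserving, so
they preserve all meets and joins. If $\J$ is two-sided then $\mu(\J)$
is $\fL$-invariant, and if $\M$ is $\fL$-invariant then $\iota(\M)$ is
two-sided.
\bx

\begin{rem}
The vector $g$ solves a least squares problem of the kind used by
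Helson and Lowdenslager \cite{HL}. On Fock space, Jury and Martin
\cite{JM} obtain bounded multipliers from graphs of closed operators by
means of the Beurling Theorem.
\end{rem}

\section{Factorization and the Distance Formula}\label{S:distance}

We prove the following for every Hardy pair.

\begin{thm}\label{lifting}
The pair $(\fL,\fR)$ has the lifting property. Formula \eqref{dist}
holds for every weak-$*$ closed right ideal $\J$ of $\fL$, with
$\M=\mu(\J)$.
\end{thm}

We first establish a factorization. There is a natural candidate for
the factor, and the difficulty is to prove that it is surjective. We
show that its defect depends analytically on a parameter and vanishes
to infinite order at the origin.

\begin{lem}\label{factor}
Let $R_1,\dots,R_m\in\R$ and $K=\sum_iR_i^*R_i$. Then there is an
invertible operator $Y\in\fR$ with $Y^*(I+K)Y=I$.
\end{lem}

\Prf
For $t$ in an open interval containing $[0,\infty)$, the operators
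\[
T_t=I+tK,\qquad\Delta_t=ET_t^{-1}E+E^\perp
\]
are positive and invertible, and they commute with $\D_\L$. On this
interval,
\[
F_t=T_t^{-1}\Delta_t^{-1/2}E
\]
is real analytic in the operator norm.

Fix $t\geq0$ and put $f=F_t\xi$. Then $T_tf=\Delta_t^{-1/2}\xi\in\H_0$
and $Ef=\Delta_t^{1/2}\xi$. Let
$w=(f,\sqrt tR_1f,\dots,\sqrt tR_mf)$. If $A\in\L$ has diagonal $D$,
then
\[
\ip{Aw,w}=\ip{Af,T_tf}
=\ip{D\Delta_t^{1/2}\xi,\Delta_t^{-1/2}\xi}=\ip{A\xi,\xi}.
\]
By \eqref{moment}, $\ip{T_tAf,Af}=\|A\xi\|^2$. So there is a
contraction $Y_t\in\L'=\fR$ with
\begin{equation}\label{Yt}
Y_tA\xi=AF_t\xi\quad(A\in\L),\qquad Y_t^*T_tY_t=I.
\end{equation}
The squared distance from $T_t^{1/2}\xi$ to the range of the isometry
$T_t^{1/2}Y_t$ is
\[
\delta(t)=\ip{T_t\xi,\xi}-\|Y_t^*\xi+tY_t^*K\xi\|^2 .
\]
It suffices to prove that $\delta(1)=0$. Indeed, $Y_1$ is bounded
below, and its range is then a closed $\L$-invariant subspace
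containing $\xi$, so it is all of $\H$.

We claim that $\delta$ is real analytic. Choose a projection
$Q\in\D_\R$ from condition $(4)$ with $R_i=R_iQ$ for all $i$, and let
$\V=\R QE$. By \eqref{XE},
\[
KE\in\V,\qquad K\V\subseteq\V,\qquad E\V\subseteq\V.
\]
Thus $WE\in\V$ for every word $W$ in $K$ and $E$ which contains $K$.
Both $T_t$ and $\Delta_t$ equal $I$ modulo the closed ideal of
$\mathrm{C}^*(I,K,E)$ spanned by these words. Hence $F_t-E$ lies in the
norm closure $\ol\V$. Moreover, the nonconstant Taylor coefficients of
$T_t^{-1}\Delta_t^{-1/2}$ at $0$ are finite linear combinations of such
words. So near $0$,
\begin{equation}\label{taylor}
F_t=E+\sum_{j\geq1}t^jX_jE\qquad\text{with }X_j\in\R Q.
\end{equation}

Let $c$ be $\xi$ or $K\xi$, and note that $K\xi\in\R\xi$. By $(4)$, the
formula $\Theta_c(XE)=X^*c$, $X\in\R Q$, extends to a bounded conjugate
linear map $\Theta_c:\ol\V\to\H$. The identity
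\[
\ip{A\xi,\Theta_c(V)}=\ip{AV\xi,c}\qquad(A\in\L)
\]
holds for $V\in\V$, and hence for $V\in\ol\V$. Comparing with
\eqref{Yt}, we find
\begin{equation}\label{adjoint}
Y_t^*c=c+\Theta_c(F_t-E).
\end{equation}
Therefore $\delta$ extends to a real analytic function on an open
interval containing $[0,\infty)$, as claimed.

Now consider $\mathsf T=I+tK$ and $\mathsf X=I+\sum_{j\geq1}t^jX_j$ in
the ring $\B(\H)[[t]]$ of formal power series, with $t^*=t$. By
\eqref{taylor}, the Taylor series of $Y_tA\xi$ is $\mathsf XA\xi$ for
$A\in\L$. As $\L\xi$ is dense, \eqref{Yt} gives
$\mathsf X^*\mathsf T\mathsf X=I$. Since $\mathsf X$ has constant term
$I$, it is invertible in this ring, and so
$\mathsf X\mathsf X^*=\mathsf T^{-1}$. By \eqref{taylor} and
\eqref{adjoint}, the Taylor series of $\delta$ at $0$ is
\[
\ip{(\mathsf T-\mathsf T\mathsf X\mathsf X^*\mathsf T)\xi,\xi}=0 .
\]
Thus $\delta$ vanishes identically.
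\bx

\noindent{\it Proof of Theorem~\ref{lifting}.}
It suffices to prove the lifting property for $n=1$. The general case
follows by applying this to $\M\otimes\bbC^n$ and $\Gamma\otimes I_n$
in Example~\ref{pairegs}$(i)$. Assume $\|\Gamma\|=1$. Taking $R=I$ shows
that $\Gamma=P_\M^\perp\Gamma$. Put $\Z=\Gamma\xi+\M$, and consider the
continuous convex functions
\[
\varphi_R(b)=\|Rb\|^2-\|R\xi\|^2\qquad(b\in\Z).
\]

Fix $R_1,\dots,R_m\in\R$ and let $R_0=I$. Given
$\lambda_0,\dots,\lambda_m>0$, put $T=\sum_i\lambda_iR_i^*R_i$. By
Lemma~\ref{factor} and scaling, $Y^*TY=I$ for an invertible $Y\in\fR$.
Let $b=Y\Gamma Y^{-1}\xi$. Since $P_\M^\perp Y\Gamma=\Gamma Y$, we have
$b\in\Z$. Also
\[
\ip{Tb,b}=\|\Gamma Y^{-1}\xi\|^2\leq\|Y^{-1}\xi\|^2=\ip{T\xi,\xi};
\]
that is, $\sum_i\lambda_i\varphi_{R_i}(b)\leq0$. As each
$\varphi_{R_i}$ is bounded below, it follows that
\begin{equation}\label{inf}
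\inf_{b\in\Z}\sum_i\lambda_i\varphi_{R_i}(b)\leq0
\quad\text{for all }\lambda_0,\dots,\lambda_m\geq0 .
\end{equation}

For $\epsilon>0$, the point $(\epsilon,\dots,\epsilon)$ belongs to the
open convex set
\[
\{y\in\bbR^{m+1}:\text{some }b\in\Z\text{ has }
\varphi_{R_i}(b)<y_i\text{ for all }i\}.
\]
Otherwise a separating functional, whose coefficients must be
nonnegative, would contradict \eqref{inf}. Hence the weakly compact
sets
\[
\{b\in\Z:\varphi_I(b)\leq\epsilon,\ \varphi_R(b)\leq\epsilon\}
\qquad(R\in\R,\ \epsilon>0)
\]
have the finite intersection property. Let $b$ be a common point. Then
$BR\xi=Rb$ defines a contraction $B\in\R'=\fL$, and
\[
P_\M^\perp BR\xi=P_\M^\perp R\Gamma\xi=\Gamma R\xi\qquad(R\in\R).
\]
So $P_\M^\perp B=\Gamma$, which proves the lifting property.

Now let $\M=\mu(\J)$ and $A\in M_n(\fL)$. The inequality $\geq$ in
\eqref{dist} holds because $P_\M^\perp\J=0$. For the reverse, apply the
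lifting property to $\M^{(n)}$ and $\Gamma=(P_\M^\perp\otimes I_n)A$.
We obtain $B$ with $\|B\|=\|\Gamma\|$ and $A-B\in M_n(\iota(\M))$. By
Theorem~\ref{lattice}, $\iota(\M)=\J$.
\bx

\begin{rem}
For free semigroups, Lemma~\ref{factor} is contained in Popescu's
factorization of multi-Toeplitz operators \cite{Pop1}. For ordered
groups it follows from Arveson's factorization theorem \cite{Arv}.
Surjectivity comes from the Wold Decomposition in the first case, and
from finiteness of the group von Neumann algebra in the second.
\end{rem}

\section{Renewal Weights}\label{S:renewal}

The polynomials in the weighted shifts $L_p$ usually fail condition
$(3)$ of Definition~\ref{pair}. In this section we dilate them to a
Hardy pair. Throughout, $k$ is a renewal weight.

If $pq$ is defined and $c$ is the cut $(p,q)$, we identify $I_p$ and
$I_q$ with the sets of cuts of $pq$ below and above $c$, by
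$(s,t)\mapsto(s,tq)$ and $(s,t)\mapsto(ps,t)$. For a finite set
$F\subseteq I_{pq}$ containing $c$,
\begin{equation}\label{split}
k_{pq}(F)=\begin{cases}
k_p(F\cap I_p)\,k_q(F\cap I_q)&\text{if }F\subseteq I_p\cup I_q,\\
0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{positive}
The kernel $(F,G)\mapsto k_p(F\cup G)$ on the finite subsets of $I_p$
is positive semidefinite.
\end{lem}

\Prf
It is enough to consider the subsets of a finite set $S$ of nontrivial
cuts. For $C\subseteq S$ put
$m(C)=\sum_{C\subseteq F\subseteq S}(-1)^{|F\setminus C|}k_p(F)$. This
is zero unless $C$ is a chain. If $C$ comes from $p=p_0\cdots p_n$,
then \eqref{split} gives
\[
m(C)=\prod_{i=0}^n\beta_{p_i}\big((S\setminus C)\cap I_{p_i}\big)\geq0.
\]
By M\"obius inversion,
\begin{equation}\label{chains}
k_p(F)=\sum_{F\subseteq C\subseteq S}m(C).
\end{equation}
Hence $k_p(F\cup G)=\sum_Cm(C)1_{F\subseteq C}1_{G\subseteq C}$.
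\bx

Take the vector space with basis $\{[p,F]\}$, indexed by the finite
sets $F\subseteq I_p$, and the form $\ip{[p,F],[p,G]}=k_p(F\cup G)$.
Let $\E_p$ be its quotient by the null vectors. In $\E_p$, adding a
trivial cut to $F$ does not change $[p,F]$. Let $\A$ be the algebraic
orthogonal direct sum of the $\E_p$, and let $\H$ be its completion.
Define
\[
[p,F]\,[q,G]=[pq,\ F\cup\{(p,q)\}\cup G],
\]
with product zero if $pq$ is undefined. When $pq$ is defined,
\eqref{split} gives
\begin{equation}\label{tensor}
\ip{ab,a'b'}=\ip{a,a'}\ip{b,b'}\qquad(a,a'\in\E_p,\ b,b'\in\E_q).
\end{equation}
So the product is well defined on $\A$, and it is associative. By
\eqref{tensor} and cancellation, left and right multiplication by
$a\in\A$ extend to bounded operators $\wh L_a$ and $\wh R_a$ on $\H$.

\begin{lem}\label{dilation}
$\L=\{\wh L_a:a\in\A\}$ and $\R=\{\wh R_a:a\in\A\}$ form a Hardy pair.
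\end{lem}

\Prf
The construction is symmetric under reversal of arrows, so we check the
conditions for $\L$. Put $\omega_p=[p,\emptyset]$. For $u\in\U$, the
space $\E_u$ is spanned by the unit vector $\omega_u$. These vectors
multiply as the arrows of $\U$ do, and those indexed by vertices are
local units for $\A$. By \eqref{tensor}, $\wh L_{\omega_u}$ is a
partial isometry with adjoint $\wh L_{\omega_{u^{-1}}}$. Let $\D_\L$ be
the span of these operators, and let $\H_0$ be the closed span of the
$\omega_u$. List the vertices as $v_1,v_2,\dots$, and put
\[
\xi=\sum_j2^{-j}\omega_{v_j},\qquad
Q_n=\sum_{j\leq n}\wh L_{\omega_{v_j}}.
\]
Then $\L\xi=\R\xi=\A$. Condition $(1)$ follows, since a product with a
noninvertible factor is noninvertible. Condition $(2)$ is the
commutation theorem, that the left and right von Neumann algebras of a
Hilbert algebra are commutants of each other \cite[I.5.2]{Dix}, applied
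to $\spn\{\omega_u:u\in\U\}$.

For $(3)$, let $a=[p,F]$ and $b=[q,G]$. If $x=[p',F']$ and
$y=[q',G']$, then $\ip{ax,by}=0$ unless $pp'=qq'$ and the cuts $(p,p')$
and $(q,q')$ are comparable. So $\wh L_b^*\wh L_a=0$ unless $p$ and $q$
are comparable. After taking adjoints, we may assume $p=qr$. Apply
\eqref{split} at the cut $(q,q')$. If $F\not\subseteq I_q\cup I_r$,
then $\ip{ax,by}$ is always zero. Otherwise
\[
\ip{ax,by}=k_q\big((F\cap I_q)\cup G\big)\,\ip{[r,F\cap I_r]\,x,\ y}.
\]
In both cases $\wh L_b^*\wh L_a\in\L$.

For $(4)$, we may assume $c\in\E_r$. Let $a=\sum a_p$ with
$a_p\in\E_p$. The vector $\wh L_{a_p}^*c$ is zero unless $p\leq r$, and
then it lies in the closure of $\E_{p^{-1}r}$. These spaces are
pairwise orthogonal by cancellation, so
$\|\wh L_a^*c\|\leq\|a\|\,\|c\|$. If $\wh L_a=\wh L_aQ_n$, then
$a=\wh L_a\sum_{j\leq n}\omega_{v_j}$, and so
$\|a\|\leq\sqrt n\,\|\wh L_aE\|$.
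\bx

\noindent{\it Proof of Theorem~\ref{main}, first part.}
We show that $(i)$ implies $(ii)$, $(iii)$ and the final assertions.
Let $\fL,\fR$ be the weak-$*$ closures of the pair in
Lemma~\ref{dilation}. Define $\pi x=\ip{x,\omega_p}\xi_p$ for
$x\in\E_p$. As $\|\omega_p\|\,\|\xi_p\|=1$, this extends to a
coisometry $\pi:\H\to\H_k$. We have $\pi[p,F]=k_p(F)\xi_p$, so by
\eqref{split},
\[
\pi\wh L_{[p,F]}=k_p(F)L_p\pi,\qquad\pi\wh R_{[p,F]}=k_p(F)R_p\pi.
\]
Thus $\ker\pi$ is invariant for $\fL$ and $\fR$. Consequently
$\rho(X)=\pi X\pi^*$ is a weak-$*$ continuous, completely contractive
homomorphism of $\fL$ into $\fL_k$, with $\rho(X)\pi=\pi X$.

Let $\M\subseteq\H_k^{(n)}$ and $\Gamma$ be as in the lifting property.
We apply $\pi$ and $\rho$ entrywise. The subspace
$\wh\M=\pi^{-1}(\M)$ is invariant for $\fR^{(n)}$, and
$P_{\wh\M}^\perp=\pi^*P_\M^\perp\pi$. Hence $\wh\M$ and
$\pi^*\Gamma\pi$ satisfy the hypothesis of the lifting property for
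$(\fL,\fR)$. Theorem~\ref{lifting} gives $B\in M_n(\fL)$ with
$\|B\|=\|\Gamma\|$ and $P_{\wh\M}^\perp B=\pi^*\Gamma\pi$. Then
$P_\M^\perp\rho(B)=\Gamma$, which proves $(ii)$. The case $\M=\{0\}$
shows that $\fR_k'\subseteq\rho(\fL)$, so
\[
\fR_k'=\rho(\fL)=\fL_k.
\]
Reversing arrows gives $\fL_k'=\fR_k$.

If $\M\in\Lat(\fR_k)$, then by Theorem~\ref{lattice}, $\pi^{-1}(\M)$ is
spanned by ranges of operators $X\in\fL$. So $\M$ is spanned by the
ranges of the corresponding $\rho(X)$, and $\mu\iota(\M)=\M$.

Let $\J$ be a weak-$*$ closed right ideal of $\fL_k$, and put
$\wh\J=\rho^{-1}(\J)$. This weak-$*$ closed right ideal contains
$\iota(\ker\pi)$, so $\mu(\wh\J)\supseteq\ker\pi$ by
Theorem~\ref{lattice}. Hence $\pi\mu(\wh\J)$ is closed. As
$\rho(\wh\J)=\J$, it equals $\mu(\J)$, and therefore
$\mu(\wh\J)=\pi^{-1}(\mu(\J))$. If $\rho(X)$ has range in $\mu(\J)$,
then $X$ has range in $\mu(\wh\J)$, so $X\in\wh\J$ and $\rho(X)\in\J$.
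Thus $\iota\mu(\J)=\J$. The remaining lattice assertions, and $(iii)$,
now follow as in the last paragraphs of the proofs of
Theorems~\ref{lattice} and~\ref{lifting}.
\bx

\begin{rem}
By \eqref{chains}, $[p,F]$ may be viewed as the indicator of the event
that a random chain of cuts of $p$ contains $F$. The spaces $\E_p$ are
thus an algebraic relative of the product systems which Tsirelson
\cite{Tsi} built from random sets. The map $\pi^*$ plays the role of
the Agler--McCarthy embedding of a complete Pick space \cite{AM}.
\end{rem}

\section{Converse to the Carath\'eodory Theorem}\label{S:converse}

Let $\Lambda$ be a left lower set. Then
$\M=P_\Lambda^\perp\H_k$ belongs to $\Lat(\fR_k)$, and $\iota(\M)$
consists of the operators whose Fourier coefficients vanish on
$\Lambda$. This ideal contains $L_p$ for $p\notin\Lambda$, so its range
is $\M$. The distance to $M_n(\iota(\M))$ is attained, by weak-$*$
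compactness. Hence each of $(ii)$ and $(iii)$ in Theorem~\ref{main}
implies $(iv)$, and one implication remains.

\medskip
\noindent{\it Proof of Theorem~\ref{main}, $(iv)\Rightarrow(i)$.}
Suppose $(i)$ fails, and choose $p$ and $S$ with $\beta_p(S)<0$ and
$|S|$ as small as possible. Then $S$ is nonempty. It contains no
trivial cut, as otherwise $\beta_p(S)=0$. Choose a representative
$(s,t)$ of each cut in $S$, and identify the cut with $s$. For
$q\in\C$, let
\[
S_q=\{s\in S:s\leq q,\ q\not\leq s\},
\]
regarded as a set of cuts of $q$, and put $b(q)=\beta_q(S_q)$. Thus
$b(p)<0$. Grouping the nonempty chains in $S_q$ by their largest
element gives
\begin{equation}\label{renewal}
k(q)=b(q)+\sum_{s\in S_q}b(s)k(s^{-1}q).
\end{equation}
Let $\Lambda=\{q:q\leq s\text{ for some }s\in S\}$. If $q\in\Lambda$
then $S_q\neq S$, so $b(q)\geq0$ by minimality. We may therefore form
the row
\[
A=\big[\,b(s)^{1/2}L_s\,\big]_{s\in S}.
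\]
Since $L_s^*\xi_{st}=\frac{k(t)}{k(st)}\xi_t$, we have
$AA^*\xi_q=\lambda(q)\xi_q$, where
\[
\lambda(q)=\frac1{k(q)}\sum_{s\in S,\ s\leq q}b(s)k(s^{-1}q).
\]
If $q\in s\,\U$ for some $s\in S$, then $b(q)=b(s)$ and \eqref{renewal}
gives $\lambda(q)=1$. For all other $q$ it gives
$\lambda(q)=1-b(q)/k(q)$. Hence $\|P_\Lambda A\|\leq1$, while
$\lambda(p)>1$.

Add zero rows to $A$ and apply $(iv)$. We obtain a contractive row
$[B_s]_{s\in S}$ over $\fL_k$ in which the Fourier coefficient of $B_s$
at $s$ is $b(s)^{1/2}$. Then
$\ip{B_s\xi_{s^{-1}p},\xi_p}=b(s)^{1/2}/k(p)$, and so
\[
\|\xi_p\|^2\geq\sum_{s\in S}\|B_s^*\xi_p\|^2
\geq\sum_{s\in S}\frac{b(s)k(s^{-1}p)}{k(p)^2}
=\lambda(p)\|\xi_p\|^2 .
\]
This contradicts $\lambda(p)>1$.
\bx

\noindent{\it Proof of Corollary~\ref{unweighted}.}
Let $k=1$. If $I_p$ is a chain, then $\beta_p(\emptyset)=1$ and
$\beta_p(S)=0$ for $S\neq\emptyset$. So $k$ is a renewal weight when
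$\C$ is equidivisible.

Suppose instead that $p=ss'=tt'$ with $s$ and $t$ incomparable. Then
$s'\neq t'$. Let $\Lambda=\{q:q\leq s\text{ or }q\leq t\}$ and
$A=L_s+L_t$. If \eqref{dist} held for $n=1$, some $B\in\fL_k$ with
$\|B\|=\|P_\Lambda A\|$ would have Fourier coefficient $1$ at both $s$
and $t$.

Let $v$ and $w$ be the vertices with $s=sv$ and $t=tw$. An arrow $sq$
or $tq$ lies in $\Lambda$ exactly when $q\in\U$. So $P_\Lambda L_s$ and
$P_\Lambda L_t$ are partial isometries with orthogonal ranges, and with
initial spaces $\ell^2(v\,\U)$ and $\ell^2(w\,\U)$. If $v\neq w$, then
$\|B\|=1$. But $\ip{B\xi_{s'},\xi_p}=\ip{B\xi_{t'},\xi_p}=1$, so
$\|B^*\xi_p\|\geq\sqrt2$. If $v=w$, then $\|B\|=\sqrt2$, which forces
$B\xi_v=\xi_s+\xi_t$. In this case
\[
\|B(\xi_{s'}+\xi_{t'})\|^2=\|2\xi_p+\xi_{st'}+\xi_{ts'}\|^2\geq6,
\]
so $\|B\|\geq\sqrt3$. Both cases are impossible.
\bx

\begin{rem}
For power series in commuting variables, the kernels with the
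Carath\'eodory property were studied by McCullough \cite{McC}; see also
McCullough and Tsikalas \cite{MT}. The known criterion is that the
nonconstant coefficients of the reciprocal of the kernel are
nonpositive. When $\C=\bbN^d$, the renewal condition reduces to this.
In general an arrow has infinitely many cuts, and the reciprocal need
not be defined.
\end{rem}

\begin{rem}
The converse concerns the distance formula. The lattice isomorphism
alone does not force the renewal condition. For instance, if $\C$ is
finite, then $\fL_k$ and $\H_k$ are isomorphic right modules over the
category algebra, so $\mu$ is a bijection for every weight. We have not
determined all the weights for which $\mu$ is a bijection.
\end{rem}

\end{document}
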